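\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\title{Almost sure explosion speed of increasing families of continuous state branching processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be an explosive continuous state branching process with branching mechanism $-\phi$ and explosion time $\zeta$. We approximate it by processes $Z^\eps$ with mechanisms $-\phi_\eps$, driven by an increasing family of L\'evy processes such as the Esscher family of Chaumont and Lamoureux. We prove that almost surely on $\{\zeta<\infty\}$, the first passage time of $Z^\eps$ above $v$ equals $\zeta+\Delta+o(\log(2+\Delta))$, where $\Delta=\int_{1/v}^\theta(1/\phi_\eps-1/\phi)$. Here $\eps\to0$ and $v\to\infty$ with no relation between them. The error term is optimal, and it tends to $0$ in every $L^p$. It follows that weak and almost sure convergence of the passage times are equivalent, including in the critical regime where the limit is $\zeta+c$ with $0<c<\infty$. For the Esscher family, we also determine exactly when $\Delta$ can be replaced by $\log v/\phi'(\eps)$.
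\end{abstract}

\noindent{\bf Keywords} Continuous state branching process, explosion time, Esscher transform, first passage time, strong approximation

\section{Introduction}

By a theorem of Grey \cite{gr}, a continuous state branching process (CSBP) $Z$ can reach $\infty$ at a finite time $\zeta$ exactly when the reciprocal of its branching mechanism is integrable at $0$. Several works describe the population just before $\zeta$. Li and Zhou \cite{lz} treat nonlinear CSBP's driven by a L\'evy process with finite mean, Li, Foucart and Zhou \cite{lfz} treat regularly varying mechanisms, and Harris, Johnston and Pardo \cite{hjp} treat continuous time Galton--Watson trees.

The work closest to ours is that of Chaumont and Lamoureux \cite{cl}. Writing $-\phi$ for the mechanism of $Z$, they couple $Z$ with conservative processes whose mechanisms are the Esscher transforms $\phi(\eps_n)-\phi(\eps_n+\cdot)$, $\eps_n\downarrow0$, and they study the times at which these processes exceed levels $v_n\uparrow\infty$. They characterize the weak convergence of these times and show that the limit has the law of $\zeta+c$, for a constant $c\in[0,\infty]$. For $c=0$ they prove convergence in $L^1$, and they obtain almost sure convergence under the further condition
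\begin{equation}\label{sum}
\sum_n\frac{\phi(\eps_n)}{\phi(\eps_n+1/v_n)}<\infty .
\end{equation}
For $0<c<\infty$, they suggest that only weak convergence should be expected.

In this article we obtain an almost sure expansion of the passage time which holds for all small values of the parameter and all high levels at once. The passage time is the sum of $\zeta$, of an explicit deterministic delay $\Delta$, and of an error $o(\log(2+\Delta))$ which cannot be improved in general. As a consequence, weak convergence always implies almost sure convergence, and also convergence in every $L^p$ when $c<\infty$. Thus (\ref{sum}) can be removed, and the constant $c$ can be read on almost every exploding path. These results do not rely on the Esscher transform and apply as well to the truncation of large jumps. In the Esscher case we also give a necessary and sufficient condition for the delay to be $\log v/\phi'(\eps)$, a formula obtained in \cite{cl} for weak limits under regular variation.

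Section \ref{s2} introduces the families of processes that we consider. The results are stated in Section \ref{s3}, and Section \ref{s4} contains their proofs. Statements and remarks of \cite{cl} are quoted from its arXiv version.

\section{Increasing families of CSBP's}\label{s2}

\subsection{Some facts on CSBP's}\label{s21}

The following facts can be found in \cite{gr}, \cite{clu} and Chapters 8 and 12 of \cite{ky}. Let $X$ be a L\'evy process with no negative jumps (spLp), started from $x>0$ under $\p_x$. We write $\e_x(e^{-\lambda(X_t-x)})=e^{-t\phi(\lambda)}$ and call $\phi$ the \emph{exponent} of $X$. It is the concave function
\[
\phi(\lambda)={\tt d}\lambda-\frac12\gamma^2\lambda^2+\int_{(0,\infty)}\bigl(1-e^{-\lambda y}-\lambda y\ind{y<1}\bigr)\,\pi(dy),\qquad\lambda\ge0 .
\]
Assume that $\phi'(0+)>0$ and set $\rho=\sup\{\lambda:\phi(\lambda)>0\}\in(0,\infty]$. Then $x-\inf_tX_t$ is exponentially distributed with parameter $\rho$, and is equal to $0$ if $\rho=\infty$.

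Stop $X$ at $\tau=\inf\{t:X_t\le0\}$, change time by the inverse of $t\mapsto\int_0^tds/X_s$, and give the value $\infty$ to the resulting process once the whole path of $X$ has been used. This is the Lamperti transform $Z$ of $X$. It is a CSBP with branching mechanism $-\phi$, that is a strong Markov process such that
\begin{equation}\label{flow}
\e_x(e^{-\lambda Z_t})=e^{-xu_t(\lambda)},\qquad\partial_tu_t(\lambda)=\phi(u_t(\lambda)),\qquad u_0(\lambda)=\lambda>0 .
\end{equation}
In particular, $\int_\lambda^{u_t(\lambda)}du/\phi(u)=t$ for $0<\lambda<\rho$. If $X$ is sent to $\infty$ at an independent exponential time with rate $h$, then (\ref{flow}) holds with $\phi+h$ in place of $\phi$. The passage times $\tau_v=\inf\{t:X_t\ge v\}$ and $\sigma_v=\inf\{t:Z_t\ge v\}$ are related by
\begin{equation}\label{lamp}
\sigma_v=\int_0^{\tau_v}\frac{dt}{X_t}\ \text{ if }\tau_v<\tau,\qquad\sigma_v=\infty\ \text{ otherwise.}
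\end{equation}
The explosion time $\zeta=\inf\{t:Z_t=\infty\}$ is finite with positive probability if and only if
\begin{equation}\label{grey}
\int_{0+}\frac{du}{\phi(u)}<\infty .
\end{equation}
In this case $\phi'(0+)=\infty$, the events $\{\zeta<\infty\}$, $\{\tau=\infty\}$ and $\{\inf_tX_t>0\}$ coincide a.s., and $\zeta=\int_0^\infty dt/X_t$ on them.

\subsection{Construction of the approximating paths}\label{s22}

From now on $X$ satisfies (\ref{grey}). An \emph{increasing approximation} of $X$ is a family $(X^\eps,\,0\le\eps\le\eps_0)$, defined on one probability space, with $X^0=X$ and the following properties.
\begin{itemize}
\item[(A1)] $X^\eps=Y+S^\eps$, where $Y$ is a spLp started from $x$, with finite variance and $m:=\e_x(Y_1-x)>0$, and each $S^\eps$ is a (possibly zero) subordinator started from $0$ and independent of $Y$.
\item[(A2)] Almost surely, $S^\eps$ increases to $S^0$ as $\eps\downarrow0$, uniformly on bounded time intervals.
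\end{itemize}
We denote by $\phi_Y$ and $\phi_\eps$ the exponents of $Y$ and $X^\eps$, so that $\phi_Y\le\phi_\eps$ and $\phi_\eps\uparrow\phi$ as $\eps\downarrow0$. The objects $Z^\eps$, $\tau^\eps$, $\tau^\eps_v$ and $\sigma^\eps_v$ are attached to $X^\eps$ as in Subsection \ref{s21}.

The main example is the \emph{Esscher family}. Give each jump $J_s=X_s-X_{s-}>0$ an independent standard exponential mark $E_s$, and set
\begin{equation}\label{ess}
X^\eps_t=X_t-\gamma^2\eps t-\sum_{s\le t}J_s\ind{E_s\le\eps J_s}.
\end{equation}
By Poisson thinning, $X-X^\eps$ is a subordinator independent of $X^\eps$, with exponent
\[
\gamma^2\eps\lambda+\int(1-e^{-\lambda y})(1-e^{-\eps y})\,\pi(dy)=\phi(\lambda)+\phi(\eps)-\phi(\lambda+\eps).
\]
Hence $\phi_\eps(\lambda)=\phi(\lambda+\eps)-\phi(\eps)$. Conditions (A1) and (A2) hold with $Y=X^{\eps_0}$ as soon as $\phi'(\eps_0)>0$. Along a decreasing sequence $(\eps_n)$, the differences $X^{\eps_{n+1}}-X^{\eps_n}$ are independent subordinators, independent of $X^{\eps_0}$. So (\ref{ess}) is the coupling of \cite[Theorem 2.3]{cl}, realized for all $\eps$ simultaneously. This way of marking jumps is familiar from the pruning of L\'evy trees, see \cite{ad}.

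Two other examples are obtained by deleting the jumps larger than $1/\eps$, or by reducing them to the size $1/\eps$. In both cases $Y$ is the process $X$ without its jumps larger than $1/\eps_0$, for $\eps_0$ small.

\section{On the passage times of the family $\{Z^\eps,\,\eps\ge0\}$}\label{s3}

\subsection{Setting of the problem}

Fix an increasing approximation of $X$ and a number $\theta>0$ such that $\beta:=\phi_Y(\theta)>0$. By concavity,
\begin{equation}\label{lin}
\phi_\eps(u)\ge\beta u/\theta,\qquad0\le u\le\theta,\quad0\le\eps\le\eps_0 .
\end{equation}
The flow (\ref{flow}) needs more time to go from $1/v$ to $\theta$ when $\phi$ is replaced by $\phi_\eps$. We call the difference the \emph{delay}:
\[
\Delta_\eps(v)=\int_{1/v}^\theta\Bigl(\frac1{\phi_\eps(u)}-\frac1{\phi(u)}\Bigr)du\ge0,\qquad v>1/\theta .
\]
Our aim is to compare $\sigma^\eps_v$ with $\zeta+\Delta_\eps(v)$ as $(\eps,v)\to(0,\infty)$. This notation means that $\eps\to0$ and $v\to\infty$ through real values, with no constraint linking them. Another choice of $\theta$ only changes the delay by $o(1)$. We use the convention $\infty\times0=0$.

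\subsection{Almost sure convergence and convergence in $L^p$}\label{s32}

Our main result requires nothing of $\phi$ beyond the explosion condition (\ref{grey}).

\begin{theorem}\label{main}
Let $x>0$.
\begin{itemize}
\item[$1.$] $\p_x$-almost surely on $\{\zeta<\infty\}$,
\begin{equation}\label{as}
\lim_{(\eps,v)\to(0,\infty)}\frac{\sigma^\eps_v-\zeta-\Delta_\eps(v)}{\log(2+\Delta_\eps(v))}=0 .
\end{equation}
Almost surely on $\{\zeta=\infty\}$, for $v$ large enough, $\sigma^\eps_v=\infty$ for all $\eps$.
\item[$2.$] For all $p\in[1,\infty)$, as $(\eps,v)\to(0,\infty)$,
\[
\bigl(\sigma^\eps_v-\Delta_\eps(v)\bigr)\ind{\sigma^\eps_v<\infty}\longrightarrow\zeta\ind{\zeta<\infty}\quad\text{in }L^p(\p_x).
\]
\end{itemize}
\end{theorem}

\noindent Along sequences, the theorem shows that the usual modes of convergence agree.

\begin{corollary}\label{cor}
Let $\eps_n\to0$, $v_n\to\infty$ and $x>0$. The following assertions are equivalent, all limits being taken in $[0,\infty]$:
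\begin{itemize}
\item[$1.$] $\Delta_{\eps_n}(v_n)$ has a limit $c$.
\item[$2.$] $\sigma^{\eps_n}_{v_n}$ converges in distribution under $\p_x$.
\item[$3.$] $\sigma^{\eps_n}_{v_n}$ converges $\p_x$-almost surely.
\end{itemize}
The almost sure limit is then $\zeta+c$. If $c<\infty$, then moreover
\[
\sigma^{\eps_n}_{v_n}\ind{\sigma^{\eps_n}_{v_n}<\infty}\longrightarrow(\zeta+c)\ind{\zeta<\infty}\quad\text{a.s.\ and in $L^p(\p_x)$, for all }p\in[1,\infty).
\]
\end{corollary}

For the Esscher family, $c$ is the constant $c(h)$ of \cite[Theorem 3.1]{cl}, with $h(n)=1/v_n$, and the corollary contains Theorems 3.3 and 3.4 of \cite{cl}. To measure the gain, note that by concavity (\ref{sum}) forces $v_n=o(1/\eps_n)$. For $\phi(\lambda)=\sqrt\lambda$, Theorem \ref{logth} below shows that almost sure convergence to $\zeta$ holds exactly when $v_n=\exp(o(\eps_n^{-1/2}))$.

\begin{remark}
The ratio $u/\phi_\eps(u)$ is nondecreasing in $u$ and converges to $u/\phi(u)$, which vanishes at $0+$. Hence $\Delta_\eps(kv)-\Delta_\eps(v)\to0$ for each $k>0$. So if $\sigma^{\eps_n}_{kv_n}$ converges in distribution for one $k>0$, it converges for all $k>0$, with the same limit. This settles a point left open in \cite[Subsection 3.2]{cl}.
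\end{remark}

The explosion time can also be approximated by killing. Let $\mathbf e$ be a standard exponential variable independent of the family. Send $X^{\eps_n}$ to $\infty$ at time $\mathbf ev_n$, and let $\tilde\zeta_n$ be the explosion time of the Lamperti transform of this process. Thus $\tilde\zeta_n=\int_0^{\mathbf ev_n}dt/X^{\eps_n}_t$ if $\mathbf ev_n<\tau^{\eps_n}$, and $\tilde\zeta_n=\infty$ otherwise.

\begin{proposition}\label{kill}
Let $\eps_n\to0$, $v_n\to\infty$ and $x>0$. If $\Delta_{\eps_n}(v_n)\to c<\infty$, then $\tilde\zeta_n\ind{\tilde\zeta_n<\infty}\to(\zeta+c)\ind{\zeta<\infty}$, almost surely and in $L^p(\p_x)$ for all $p\in[1,\infty)$.
\end{proposition}

\noindent This removes the summability hypothesis of \cite[Proposition 3.6]{cl} and answers the question on $L^1$ convergence raised after it.

\subsection{The logarithmic delay}\label{s33}

In this subsection we consider the Esscher family, for which $\phi'(\eps)$ is the Malthusian parameter of $Z^\eps$. The simplest possible picture is that $Z^\eps$ follows $Z$ until time $\zeta$ and then grows exponentially at rate $\phi'(\eps)$. The next theorem says exactly when this picture is correct.

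\begin{theorem}\label{logth}
For the Esscher family, the following assertions are equivalent:
\begin{itemize}
\item[$1.$] $\lim_{\eps\to0}\Delta_\eps(1/\eps)=0$.
\item[$2.$] For all $x>0$, $\p_x$-a.s.\ on $\{\zeta<\infty\}$,
\[
\lim_{(\eps,v)\to(0,\infty)}\Bigl(\sigma^\eps_v-\frac{\log v}{\phi'(\eps)}\Bigr)=\zeta .
\]
\item[$3.$] For all $x>0$, $\p_x$-a.s.,
\[
\lim_{\eps\to0}\ \sup_{t\ge0}\Bigl|\frac{\log(1\vee Z^\eps_t)}{\phi'(\eps)}-(t-\zeta)^+\Bigr|=0 .
\]
\item[$4.$] For some $x>0$, $\sigma^{\eps_n}_{v_n}\to\zeta$ in distribution under $\p_x$ whenever $\eps_n\to0$, $v_n\to\infty$ and $\log v_n/\phi'(\eps_n)\to0$.
\end{itemize}
They hold if $\int_{0+}du/(u\phi'(u))<\infty$, and in particular if $\phi$ is regularly varying at $0$ with index in $(0,1]$.
\end{theorem}

Under these conditions, comparing assertion 2 with part 2 of Theorem \ref{main} gives $\Delta_\eps(v)-\log v/\phi'(\eps)\to0$. The numerator in (\ref{as}) then tends to $0$ almost surely. This is not so in general, and the logarithm in (\ref{as}) is best possible.

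\begin{theorem}\label{opt}
Let $g:[0,\infty)\to[1,\infty)$ be nondecreasing, with $g(r)=o(\log r)$ as $r\to\infty$. There is a subordinator $X$, whose exponent satisfies $(\ref{grey})$ and is slowly varying at $0$, such that for its Esscher family and all $x>0$,
\[
\liminf_{(\eps,v)\to(0,\infty)}\frac{\sigma^\eps_v-\zeta-\Delta_\eps(v)}{g(\Delta_\eps(v))}=-\infty,\qquad\p_x\text{-a.s.}
\]
In particular, the assertions of Theorem $\ref{logth}$ fail for this process.
\end{theorem}

\noindent Theorem 3.2 of \cite{cl} identifies $c$ with $\lim\log v_n/\phi'(\eps_n)$ for regularly varying $\phi$, and its proof treats the indices in $(0,1)$. The last two theorems show that this criterion extends to the index $1$, and that it can fail for the index $0$.

\section{Proofs}\label{s4}

The letter $C$ denotes finite deterministic constants which may change from line to line. They never depend on $\eps$, on the levels, or on the indices $j$ and $l$ below.

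\subsection{Estimates on passage times}

The first lemma rests on the exponential martingales of Grey \cite{gr}.

\begin{lemma}\label{tails}
Let $Z$ be any CSBP as in Subsection $\ref{s21}$, explosive or not. For $x>0$, $v>1/\rho$ and $t\ge0$,
\[
\p_x(\sigma_v\le t)\le2xu_t(1/v),\qquad\p_x(\sigma_v>t)\le e^{1-xu_t(1/v)} .
\]
If $\rho<\infty$, then also $\p_x(t<\sigma_v<\infty)\le2e\,\bigl(e^{-xu_t(1/v)}-e^{-xu_t(\rho+1/v)}\bigr)$.
\end{lemma}

\begin{proof}
Since $u_s(1/v)\ge1/v$ for all $s$, the strong Markov property gives
\[
xu_t(1/v)\ge\e_x\bigl(1-e^{-Z_t/v}\bigr)\ge\e_x\bigl(1-e^{-Z_{\sigma_v}u_{t-\sigma_v}(1/v)};\,\sigma_v\le t\bigr)\ge(1-e^{-1})\,\p_x(\sigma_v\le t).
\]
The second bound follows from $\ind{\sigma_v>t}\le e^{1-Z_t/v}$. If $\rho<\infty$, then $1-e^{-\rho Z}$ is a nonnegative martingale, so that $\p_z(\sigma_v<\infty)\le(1-e^{-\rho z})/(1-e^{-\rho v})\le2(1-e^{-\rho z})$. By the Markov property at time $t$, $\p_x(t<\sigma_v<\infty)\le2\e_x\bigl(e^{1-Z_t/v}(1-e^{-\rho Z_t})\bigr)$, which is the last bound.
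\end{proof}

We use the norm $\|V\|_*=\sup_{p\ge1}\|V\|_p/p$. If $\p(|V|>r)\le3e^{-r/a}$ for all $r\ge0$, then $\|V\|_*\le3a$. Conversely, Markov's inequality gives
\begin{equation}\label{markov}
\p\bigl(|V|>ep\|V\|_*\bigr)\le e^{-p},\qquad p\ge1 .
\end{equation}
Let $\xi$ be a subordinator started from $0$, with positive drift and exponent $\psi$. For $y>0$ and $0<z\le v$, set
\[
T_y=\inf\{t:\xi_t\ge y\},\qquad a(y)=\frac1{y\psi(1/y)},
\]
\[
B(z,v)=\int_z^v\frac{T_y}{y^2}\,dy,\qquad b(z,v)=\int_z^v\frac{a(y)}y\,dy=\int_{1/v}^{1/z}\frac{du}{\psi(u)} .
\]
The function $a$ is nonincreasing, by concavity of $\psi$. The variable $B(z,v)$ will stand for the time needed by a CSBP to go from $z$ to $v$. It has the advantage of being both additive in the levels and monotone in the path $\xi$. The next lemma bounds its fluctuations independently of $v$.

\begin{lemma}\label{conc}
There is a universal constant $C$ such that for $0<z\le v<\infty$,
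\[
\|T_z/z\|_*\le3a(z),\qquad\|B(z,v)-b(z,v)\|_*\le Ca(z).
\]
\end{lemma}

\begin{proof}
The first bound comes from the classical inequality $\p(T_z>t)\le\e(e^{1-\xi_t/z})=e^{1-t\psi(1/z)}$.

Let $\sigma$ be the passage time above $z+v$ of the Lamperti transform of $z+\xi$, and let $u_t$ be the flow (\ref{flow}) of $\psi$. Set $b'=b(z,z+v)$, so that $u_{b'}(1/(z+v))=1/z$. For $r\ge0$, since $\psi$ is increasing,
\[
zu_{b'+r}(1/(z+v))=zu_r(1/z)\ge1+r/a(z).
\]
For $0\le r\le b'$, the number $w=u_{b'-r}(1/(z+v))$ satisfies $r=\int_w^{1/z}du/\psi(u)\le a(z)\log(1/(zw))$, that is $zw\le e^{-r/a(z)}$. Lemma \ref{tails} now yields $\p(|\sigma-b'|>r)\le3e^{-r/a(z)}$. As $0\le b'-b(z,v)\le a(z)$, we get $\|\sigma-b(z,v)\|_*\le4a(z)$.

By (\ref{lamp}) and Fubini's theorem,
\[
\sigma=\int_0^{T_v}\frac{dt}{z+\xi_t}=\frac{T_v}{z+v}+\int_0^v\frac{T_y}{(z+y)^2}\,dy .
\]
Since $0\le y^{-2}-(z+y)^{-2}\le2zy^{-3}$, it follows that
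\[
|\sigma-B(z,v)|\le\frac{T_v}v+\frac{T_z}z+2z\int_z^\infty\frac{T_y}{y^3}\,dy .
\]
By the first bound and Minkowski's inequality, the right hand side has norm at most $12a(z)$.
\end{proof}

We apply this to the subordinators $\xi^\eps_t=mt+S^\eps_t$, with exponents
\[
\psi_\eps(u)=\phi_\eps(u)+mu-\phi_Y(u).
\]
Since $Y$ has finite variance and no negative jumps, $0\le mu-\phi_Y(u)\le Cu^2$. We write $T^\eps,a^\eps,B^\eps,b^\eps$ for the quantities attached to $\xi^\eps$, and for integers $0\le j\le l$ we set
\[
a^\eps_j=a^\eps(e^j),\qquad H^\eps_j=e^{-j}T^\eps_{e^j},\qquad M^\eps_{j,l}=B^\eps(e^j,e^l)-b^\eps(e^j,e^l).
\]
By (\ref{grey}), $b^0(1,\infty)<\infty$. Hence $B^0(1,\infty)$ has finite mean, and $M^0_{j,\infty}$ is well defined and tends to $0$ a.s.\ as $j\to\infty$. The monotonicity of $a^\eps$ gives, for $j\ge1$,
\begin{equation}\label{aj}
a^\eps_j\le\frac{b^\eps(1,e^j)}j,\qquad\text{and in particular}\qquad\lim_{\eps\to0}a^\eps_j=a^0_j\le\frac Cj .
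\end{equation}
We now make Lemma \ref{conc} uniform in $\eps$, by the bracketing argument of the Glivenko--Cantelli theorem.

\begin{lemma}\label{unif}
Almost surely there is $R<\infty$ such that for all $\eps\in[0,\eps_0]$ and all integers $3\le j\le l$,
\[
|M^\eps_{j,l}|+H^\eps_j\le R\,a^\eps_j\log l .
\]
\end{lemma}

\begin{proof}
Fix $j\le l$. Divide $[0,\eps_0]$ into deterministic cells according to the values of the two integers
\[
k=\lfloor\log a^\eps_j\rfloor,\qquad i=\lfloor e^{-k}b^\eps(e^j,e^l)\rfloor .
\]
We have $e^{-j}/\psi_0(1)\le a^\eps_j\le1/m$ and $b^\eps(e^j,e^l)\le la^\eps_j\le le^{k+1}$. So there are at most $Cl^2$ cells.

Let $I$ be the cell with indices $(k,i)$ and write $B^\eps=B^\eps(e^j,e^l)$. By Lemma \ref{conc},
\[
\|B^\eps-ie^k\|_*\le Ce^k\quad\text{and}\quad\|H^\eps_j\|_*\le Ce^k,\qquad\eps\in I.
\]
By (A2), $B^\eps$ and $H^\eps_j$ are nondecreasing in $\eps$. Their suprema and infima over $I$ are therefore limits along deterministic, possibly constant, sequences in $I$. By Fatou's lemma these limits satisfy the same bounds. Consequently
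\[
\sup_{\eps\in I}\frac{|M^\eps_{j,l}|+H^\eps_j}{a^\eps_j}\le V_I:=1+e^{-k}\Bigl(\bigl|\sup_IB^\eps-ie^k\bigr|+\bigl|\inf_IB^\eps-ie^k\bigr|+\sup_IH^\eps_j\Bigr),
\]
with $\|V_I\|_*\le C$. From (\ref{markov}) with $p=5\log l$, we get $\p_x(V_I>C\log l)\le l^{-5}$. For each $l$ there are at most $Cl^3$ pairs $(j,I)$. By the Borel--Cantelli lemma, $V_I\le C\log l$ for all but finitely many triples $(l,j,I)$. Each $V_I$ is a.s.\ finite, and the result follows.
\end{proof}

\subsection{Proof of the results in Subsection \ref{s32}}

\subsubsection{Almost sure convergence}

By the law of the iterated logarithm for $Y$, there is an a.s.\ finite variable $K$ such that
\begin{equation}\label{lil}
|X^\eps_t-\xi^\eps_t|=|Y_t-mt|\le K(1+t)^{2/3}\quad\text{for all $t$ and $\eps$.}
\end{equation}
Since $\xi^\eps$ is increasing, this implies
\begin{equation}\label{drop}
X^\eps_s\le X^\eps_t+2K(1+t)^{2/3},\qquad s\le t .
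\end{equation}
Moreover, a.s.\ on $\{\zeta<\infty\}$ there are random $\kappa,\eps_1>0$ such that
\begin{equation}\label{low}
X^\eps_t\ge\kappa(1+t),\qquad t\ge0,\quad\eps\le\eps_1 .
\end{equation}
Indeed, for large $t$ this follows from $X^\eps\ge Y$, and on bounded intervals it follows from (A2) and $\inf_tX_t>0$.

The next lemma reduces the problem to the subordinators $\xi^\eps$. In the rest of this subsection, $l=\lfloor\log v\rfloor$ and limits are taken as $(\eps,v)\to(0,\infty)$.

\begin{lemma}\label{red}
We have
\begin{equation}\label{det}
\Delta_\eps(v)=b^\eps(1,e^l)-b^0(1,\infty)+o(1).
\end{equation}
Almost surely on $\{\zeta<\infty\}$, for each fixed $j\ge3$,
\begin{equation}\label{reduc}
|\sigma^\eps_v-\zeta-\Delta_\eps(v)|\le|M^\eps_{j,l}|+e^3H^\eps_{l+2}+|M^0_{j,\infty}|+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{lin}) and $0\le\psi_\eps(u)-\phi_\eps(u)\le Cu^2$, the functions $1/\phi_\eps-1/\psi_\eps$ are uniformly bounded on $(0,\theta]$. They converge pointwise to $1/\phi-1/\psi_0$. Also $1/\psi_\eps\to1/\psi_0$ boundedly between $\theta$ and $1$. Hence $\Delta_\eps(v)=b^\eps(1,v)-b^0(1,v)+o(1)$. Finally $b^\eps(e^l,v)\le a^\eps_l$, and $\limsup a^\eps_l\le a^0_j\le C/j$ for every $j$, by (\ref{aj}). This proves (\ref{det}).

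Now work on $\{\zeta<\infty\}$, with $\eps\le\eps_1$. By (\ref{lil}) and (\ref{low}),
\[
\Bigl|\frac1{X^\eps_t}-\frac1{1\vee\xi^\eps_t}\Bigr|\le\frac{1+K(1+t)^{2/3}}{\kappa(1+t)(1\vee mt)},
\]
which is integrable on $[0,\infty)$. Since $\tau^\eps_v\ge\tau_v\to\infty$, (\ref{lamp}) and dominated convergence give
\begin{equation}\label{r1}
\sigma^\eps_v-\int_0^{\tau^\eps_v}\frac{dt}{1\vee\xi^\eps_t}\longrightarrow\zeta-\int_0^\infty\frac{dt}{1\vee\xi^0_t}=\zeta-B^0(1,\infty).
\end{equation}
As $T^\eps_{2v}\le2v/m$, (\ref{lil}) shows that for $v$ large and all $\eps$, $|X^\eps-\xi^\eps|\le v/2$ on $[0,T^\eps_{2v}]$. Then
\[
T^\eps_{e^{l-1}}\le T^\eps_{v/2}\le\tau^\eps_v\le T^\eps_{2v}\le T^\eps_{e^{l+2}} .
\]
By Fubini's theorem, $\int_0^{T^\eps_y}dt/(1\vee\xi^\eps_t)=B^\eps(1,y)+T^\eps_y/y$ for $y\ge1$. So the integral on the left of (\ref{r1}) and $B^\eps(1,e^l)$ both lie between $B^\eps(1,e^{l-1})$ and $B^\eps(1,e^{l+2})+H^\eps_{l+2}$. These two bounds differ by at most $e^3H^\eps_{l+2}$. Together with (\ref{det}) and (\ref{r1}), this yields
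\[
|\sigma^\eps_v-\zeta-\Delta_\eps(v)|\le|M^\eps_{0,l}-M^0_{0,\infty}|+e^3H^\eps_{l+2}+o(1).
\]
It remains to see that $M^\eps_{0,j}\to M^0_{0,j}$ as $\eps\to0$. This follows from dominated convergence, since $\psi_\eps(u)\ge mu$, $\xi^\eps_t\ge mt$ and $B^\eps(1,e^j)=\int_0^\infty\bigl((1\vee\xi^\eps_t)^{-1}-e^{-j}\bigr)^+dt$.
\end{proof}

\begin{proof}[Proof of part $1$ of Theorem $\ref{main}$]
On $\{\zeta=\infty\}$ we have $\tau^\eps\le\tau<\infty$ and $X^\eps\le X$. All the processes $Z^\eps$ are then bounded by $\sup_{t\le\tau}X_t$, which proves the assertion on this event.

Fix $j\ge3$, let $l\ge j$, and set
\[
d=3+b^\eps(1,e^l),\qquad N=\lceil jd\,\rceil .
\]
By (\ref{aj}), $a^\eps_k\le d/k$ for $1\le k\le l$. Cut the interval $[j,l]$ at those of the points $N,2N,4N,\dots$ which are smaller than $l$, and apply Lemma \ref{unif} to each piece. This gives
\[
|M^\eps_{j,l}|\le Ra^\eps_j\log N+R\sum_{i\ge0}\frac d{2^iN}\log(2^{i+1}N)\le CR\Bigl(a^\eps_j+\frac1j\Bigr)\log N .
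\]
The same lemma gives $H^\eps_{l+2}\le Ra^\eps_l\log(l+2)$. If $l\le N$, this is at most $Ra^\eps_j\log(N+2)$. If $l>N$, it is at most $Rd\,l^{-1}\log(l+2)\le Rj^{-1}\log(N+2)$.

Now $\log(N+2)\le C\log j\log d$, and by (\ref{det}), $\log d\le C\log(2+\Delta_\eps(v))$ for $\eps$ small and $v$ large. From (\ref{reduc}) and (\ref{aj}) we conclude that a.s.\ on $\{\zeta<\infty\}$,
\[
\limsup_{(\eps,v)\to(0,\infty)}\frac{|\sigma^\eps_v-\zeta-\Delta_\eps(v)|}{\log(2+\Delta_\eps(v))}\le CR\,\frac{\log j}j+\frac{|M^0_{j,\infty}|}{\log2}.
\]
Letting $j\to\infty$ proves (\ref{as}).
\end{proof}

\subsubsection{Convergence in $L^p$}

\begin{lemma}\label{ui}
Let $x>0$ and $G=G_\eps(v)=\int_{1/v}^\theta du/\phi_\eps(u)$. There are constants $C,\delta>0$, depending only on $x$, $\beta$ and $\theta$, such that for all $\eps\in[0,\eps_0]$, $v>1/\theta$ and $r\ge0$,
\[
\p_x\bigl(|\sigma^\eps_v-G|>r,\ \sigma^\eps_v<\infty\bigr)\le Ce^{-\delta\sqrt r}.
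\]
\end{lemma}

\begin{proof}
In this proof $u_t$ and $\rho\in(\theta,\infty]$ are those of $\phi_\eps$, so that $u_G(1/v)=\theta$. For $r\le G$, (\ref{lin}) gives $u_{G-r}(1/v)\le\theta e^{-\beta r/\theta}$. By Lemma \ref{tails}, $\p_x(\sigma^\eps_v\le G-r)\le2x\theta e^{-\beta r/\theta}$.

If $\rho=\infty$, then $\phi_\eps$ is nondecreasing, so $u_{G+r}(1/v)=u_r(\theta)\ge\beta r$. Hence $\p_x(\sigma^\eps_v>G+r)\le e^{1-x\beta r}$.

Let $\rho<\infty$. Then $u_{G+r}(\rho+1/v)\le u_r(2\rho)$, and by Lemma \ref{tails} it suffices to prove that
\begin{equation}\label{gap}
e^{-xu_r(\theta)}-e^{-xu_r(2\rho)}\le Ce^{-\delta\sqrt r}.
\end{equation}
Since $\phi_\eps$ is concave, with $\phi_\eps(\theta)\ge\beta$ and $\phi_\eps(\rho)=0$, we have $\phi_\eps(u)\ge\beta(1-u/\rho)$ on $[\theta,\rho]$, and the reverse inequality on $[\rho,\infty)$. With $q=e^{-\beta r/\rho}$, this gives $u_r(\theta)\ge\rho(1-q)$ and $u_r(2\rho)\le\rho(1+q)$. The left hand side of (\ref{gap}) is thus at most $(1\wedge2x\rho q)\,e^{-x\rho(1-q)}$. If $\beta r\le\rho$, this is at most $e^{-x\beta r/2}$. Otherwise $q\le1/2$, and it is at most
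\[
2x\rho\,e^{-x\rho/2-\beta r/\rho}\le8e^{-x\rho/4-\beta r/\rho}\le8e^{-\sqrt{x\beta r}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part $2$ of Theorem $\ref{main}$]
By Lemma \ref{conc}, $\e_x(|M^\eps_{j,l}|+e^3H^\eps_{l+2})\le Ca^\eps_j$ for $l\ge j$. So (\ref{reduc}) and (\ref{aj}) give, for each $j\ge3$,
\[
\limsup\e_x\bigl(1\wedge|\sigma^\eps_v-\zeta-\Delta_\eps(v)|;\,\zeta<\infty\bigr)\le C/j+\e_x\bigl(1\wedge|M^0_{j,\infty}|\bigr).
\]
The right hand side tends to $0$ as $j\to\infty$. By part 1, $\ind{\sigma^\eps_v<\infty}$ is a.s.\ eventually equal to $\ind{\zeta<\infty}$. Hence the asserted convergence holds in probability. Since $0\le G_\eps(v)-\Delta_\eps(v)\le\int_0^\theta du/\phi(u)$, Lemma \ref{ui} shows that the variables involved are bounded in every $L^p$. They therefore converge in every $L^p$.
\end{proof}

\begin{proof}[Proof of Corollary $\ref{cor}$]
By Theorem \ref{main}, assertion 1 implies that $\sigma^{\eps_n}_{v_n}\to\zeta+c$ a.s., and it also implies the last statement. Clearly 3 implies 2. Assume 2. For each limit point $c\in[0,\infty]$ of $\Delta_{\eps_n}(v_n)$, the limit law must be that of $\zeta+c$. As $\p_x(\zeta<\infty)>0$, this law determines $c$, and 1 follows.
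\end{proof}

\begin{proof}[Proof of Proposition $\ref{kill}$]
We write $\eps=\eps_n$ and $v=v_n$. On $\{\zeta=\infty\}$ we have $\tau^\eps\le\tau<\mathbf ev$ for large $n$, and then $\tilde\zeta_n=\infty$.

Work on $\{\zeta<\infty\}$, where $\tau^\eps=\infty$ for large $n$, and let $A>1/\mathbf e$ be an integer. The mean of $X^\eps_1$ increases to $\infty$ as $\eps\downarrow0$. By the law of large numbers and (A2), there is a finite time $t_A$ such that $X^\eps_t\ge At$ for all $t\ge t_A$ and all small $\eps$. For large $n$ we then have $t_A\le\tau^\eps_v\le v/A<\mathbf ev$, and by (\ref{drop}), $X^\eps\ge v/2$ on $[\tau^\eps_v,\mathbf ev]$. Therefore
\[
0\le\tilde\zeta_n-\sigma^\eps_v\le\int_0^{\mathbf ev}\frac{dt}{(v/2)\vee At}=\int_0^{\mathbf e}\frac{ds}{(1/2)\vee As}.
\]
The last integral tends to $0$ as $A\to\infty$. Almost sure convergence now follows from Corollary \ref{cor}.

Let $\tilde u_t$ and $\tilde\rho$ be the flow and the root of $\phi_\eps+1/v$. Then $\p_x(\tilde\zeta_n>t)=e^{-x\tilde u_t(0+)}$. The function $t\mapsto\tilde u_t(0+)$ increases to $\tilde\rho$, and reaches $\theta$ at time
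\[
\tilde G_n=\int_0^\theta\frac{du}{\phi_\eps(u)+1/v}\le1+G_\eps(v),
\]
which is bounded in $n$. Thus $\p_x(\tilde G_n+r<\tilde\zeta_n<\infty)=e^{-x\tilde u_r(\theta)}-e^{-x\tilde\rho}$. If $\tilde\rho=\infty$, this is at most $e^{-x\beta r}$. Otherwise it is at most $Ce^{-\delta\sqrt r}$, because $\tilde u_r(2\tilde\rho)\ge\tilde\rho$ and the proof of (\ref{gap}) applies unchanged to $\phi_\eps+1/v$. So $\tilde\zeta_n\ind{\tilde\zeta_n<\infty}$ is bounded in every $L^p$, which completes the proof.
\end{proof}

\subsection{Proof of the results in Subsection \ref{s33}}

We first prove a law of large numbers which is uniform over the Esscher family.

\begin{lemma}\label{lln}
Almost surely there is $K'<\infty$ such that for all $t\ge1$ and $t^{-1/7}\le\eps\le\eps_0$,
\[
\sup_{s\le t}|X^\eps_s-\phi'(\eps)s|\le K't^{6/7}.
\]
\end{lemma}

\begin{proof}
The variable $X^\eps_1-x$ has mean $\phi'(\eps)\le\phi(\eps)/\eps\le C/\eps$ and variance $\gamma^2+\int y^2e^{-\eps y}\pi(dy)\le C/\eps^2$. Let $n$ be a power of $2$ with $n^{-1/7}\le\eps_0$. Choose a subdivision of $[n^{-1/7},\eps_0]$ with at most $Cn^{2/7}$ points, such that $\phi'$ varies by at most $n^{-1/7}$ between consecutive points. At each of these points, Doob's inequality gives
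\[
\p_x\Bigl(\sup_{s\le n}|X^\eps_s-x-\phi'(\eps)s|>n^{6/7}\Bigr)\le Cn^{1+2/7-12/7}=Cn^{-3/7}.
\]
The union of these events has probability at most $Cn^{-1/7}$. Outside it, monotonicity in $\eps$ shows that the supremum is at most $2n^{6/7}$ for all $\eps\in[n^{-1/7},\eps_0]$. We conclude by the Borel--Cantelli lemma, choosing $n$ such that $n/2<t\le n$. The finitely many exceptional values of $n$ are absorbed in $K'$, since $Y\le X^\eps\le X$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{logth}$]
We write $\mu=\phi'(\eps)$, which tends to $\infty$ as $\eps\to0$. By concavity,
\begin{equation}\label{cv}
u\phi'(u+\eps)\le\phi_\eps(u)\le u\mu .
\end{equation}

$1\Rightarrow2$. Restricting the integral which defines $\Delta_\eps(1/\eps)$ to $[\eps,\sqrt\eps]$, we get $\Delta_\eps(1/\eps)\ge\log(1/\eps)/(2\mu)-o(1)$. Hence
\begin{equation}\label{ll}
\lim_{\eps\to0}\frac{\log(1/\eps)}{\phi'(\eps)}=0 .
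\end{equation}
Set $w=\eps^{-9}$. By (\ref{cv}) and (\ref{ll}),
\[
\Delta_\eps(w)\le\Delta_\eps(1/\eps)+\frac{8\log(1/\eps)}{\phi'(2\eps)}\to0\qquad\text{and}\qquad\frac{\log w}\mu\to0 .
\]
As the delay increases with $v$, Theorem \ref{main} gives assertion 2 in the range $v\le w$.

Now let $v\ge w$. For small $\eps$ we have $1\le\mu\le C/\eps$, so that $w/(2\mu)\ge\eps^{-7}$ and Lemma \ref{lln} applies to all $t\ge w/(2\mu)$. Taking $t=v/(2\mu)$ and $t=2v/\mu$, we see that for $\eps$ small enough,
\[
v/(2\mu)\le\tau^\eps_v\le2v/\mu\qquad\text{for all }v\ge w .
\]
The lemma also gives $|1/X^\eps_t-1/(\mu t)|\le2K't^{-8/7}$ for $t\ge\eps^{-7}$ and $\eps$ small. Integrating between $\tau^\eps_w$ and $\tau^\eps_v$, we obtain on $\{\zeta<\infty\}$,
\[
\sup_{v\ge w}\Bigl|\sigma^\eps_v-\sigma^\eps_w-\frac{\log(v/w)}\mu\Bigr|\le\frac{\log4}\mu+14K'\eps\longrightarrow0 .
\]
This proves 2.

$2\Rightarrow3$. On $\{\zeta=\infty\}$ the processes $Z^\eps$ are uniformly bounded and the claim is clear. On $\{\zeta<\infty\}$, (\ref{drop}) and (\ref{low}) show that $z:=\sup_{s\le t}Z^\eps_s\le(1+2K/\kappa)Z^\eps_t$ for $\eps\le\eps_1$. So we may replace $Z^\eps_t$ by $z$. Given $\eta>0$, choose $v_0\ge1$ such that $|\sigma^\eps_v-\zeta-\mu^{-1}\log v|\le\eta$ for all $v\ge v_0$ and all small $\eps>0$. In particular $z$ is finite. If $z\ge2v_0$, then $\sigma^\eps_{z/2}\le t\le\sigma^\eps_{2z}$, so that
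\[
|t-\zeta-\mu^{-1}\log z|\le\eta+\mu^{-1}\log2 .
\]
If $z<2v_0$, then $t\le\sigma^\eps_{2v_0}$, and both $(t-\zeta)^+$ and $\mu^{-1}\log(1\vee z)$ are at most $\eta+\mu^{-1}\log(2v_0)$. These bounds do not depend on $t$, and 3 follows.

$3\Rightarrow4$. On $\{\zeta<\infty\}$, for each $\eta>0$ we have $Z^{\eps_n}_{\zeta+\eta}\ge v_n$ for large $n$. Hence $\limsup\sigma^{\eps_n}_{v_n}\le\zeta$ a.s. On the other hand, by (\ref{lamp}), $\sigma^{\eps_n}_{v_n}\ge\sigma_{v_n}\to\zeta$.

$4\Rightarrow1$. By Corollary \ref{cor}, $\Delta_{\eps_n}(v_n)\to0$ for all sequences as in 4. It is therefore enough to prove (\ref{ll}). If (\ref{ll}) fails, there are $L<\infty$ and $\eta_n\to0$ such that $\phi'(\eta_n)\le L\ell_n$, where $\ell_n=\log(1/\eta_n)$. For large $n$, define $\eps_n\in(0,\eta_n)$ by $\phi'(\eps_n)=\ell_n^2$, and set $v_n=1/\eta_n$. Then $\log v_n/\phi'(\eps_n)=1/\ell_n\to0$. For large $n$ and $u\ge\eta_n^{2/3}$,
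\[
\phi_{\eps_n}(u)=\int_{\eps_n}^{\eps_n+u}\phi'(s)\,ds\le\eta_n\ell_n^2+L\ell_nu\le2L\ell_nu .
\]
Integrating over $[\eta_n^{2/3},\eta_n^{1/3}]$ gives $\liminf\Delta_{\eps_n}(v_n)\ge1/(6L)$, a contradiction.

Finally, (\ref{cv}) gives $1/\phi_\eps(u)\le1/(u\phi'(2u))$ when $u\ge\eps$ and $\phi'(2u)>0$, while (\ref{lin}) bounds $1/\phi_\eps$ on the rest of $[\eps,\theta]$. If $\int_{0+}du/(u\phi'(u))<\infty$, then 1 follows by dominated convergence. If $\phi$ is regularly varying with index $\alpha\in(0,1]$, then $u\phi'(u)\sim\alpha\phi(u)$ at $0$ by the monotone density theorem \cite[Theorem 1.7.2b]{bgt}, and this integral is finite by (\ref{grey}).
\end{proof}

\begin{proof}[Proof of Theorem $\ref{opt}$]
We use jumps of widely separated sizes. Among many values of $\eps$, there will be one for which a large jump is kept unusually early. Let
\[
\phi(\lambda)=\lambda+\sum_{j\ge1}j^{-2}(1-e^{-\lambda y_j}),\qquad y_1\ge2,\quad y_{j+1}\ge2y_j,
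\]
where the sizes $y_j$ are chosen below. For $1/y_{k+1}<\lambda\le1/y_k$, we have $\phi(\lambda)\ge(1-e^{-1})\sum_{j>k}j^{-2}\ge1/(4k)$ and
\[
0\le\phi(2\lambda)-\phi(\lambda)\le2^{-k}+\sum_{j\le k}j^{-2}2^{j-k}+\sum_{j>k}j^{-2}e^{-2^{j-k-1}}=O(k^{-2}).
\]
So the monotone function $\phi$ is slowly varying at $0$. Moreover $\int_0^1du/\phi(u)\le2+\sum_k4k2^{-k}=10$, whatever the choice of the $y_j$. In particular $\zeta<\infty$ a.s. We take $\theta=\eps_0=1$; another choice of $\theta$ only affects the constants below.

Suppose that $y_1,\dots,y_{k-1}$ have been chosen. Let $V_t$ be $t$ plus the sum of the jumps of $X$ up to time $t$ whose sizes are among $y_1,\dots,y_{k-1}$. This subordinator has mean $\nu=1+\sum_{j<k}j^{-2}y_j$ and finite variance. By the law of the iterated logarithm,
\[
\Lambda=\sup_{T\ge1}\Bigl(\int_1^T\frac{dt}{V_t}-\frac{\log T}\nu\Bigr)<\infty\quad\text{a.s.}
\]
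We take $y_k=y=e^{4n}$, for an integer $n$, and consider three events, described with the marks of (\ref{ess}).
\begin{itemize}
\item[(a)] For some integer $i\in[n,2n)$, a jump of size $y$ with mark in $(i,i+1]$ occurs before time $e^i/\sqrt n$.
\item[(b)] For all $j<k$, each jump of size $y_j$ before time $e^{2n}$ has a mark larger than $2ny_j/y$.
\item[(c)] $\Lambda\le(\log n)/(4\nu)$.
\end{itemize}
The jumps of size $y$ with marks in $(i,i+1]$ form Poisson processes with rates $k^{-2}(1-e^{-1})e^{-i}$, which are independent for distinct $i$. So (a) fails with probability $\exp(-k^{-2}(1-e^{-1})\sqrt n)$. By a first moment bound, (b) fails with probability at most $2n\nu e^{-2n}$. The law of $\Lambda$ does not depend on $n$. None of these probabilities depends on $y_{k+1},y_{k+2},\dots$. We can therefore choose $n$ so large that $y_k\ge2y_{k-1}$, that the three events hold together with probability at least $1-2^{-k}$, and that
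\[
\frac{\log n}{4\nu}\ge k\,g(4n).
\]
This defines the sequence $(y_k)$.

Assume that (a), (b) and (c) hold at step $k$. Let $i$ be as in (a) and set $\eps=i/y$. The jumps in (a) and (b) are all kept in $X^\eps$. Hence $\tau^\eps_y\le e^i/\sqrt n$, and $X^\eps\ge x+V$ up to this time. By (\ref{lamp}),
\begin{equation}\label{early}
\sigma^\eps_y\le\frac1x+\Lambda+\frac{i-\frac12\log n}\nu\le\frac1x+\frac i\nu-k\,g(4n).
\end{equation}
On the other hand, $\phi_\eps(u)=u+\sum_jj^{-2}e^{-\eps y_j}(1-e^{-uy_j})$ satisfies $u\le\phi_\eps(u)\le\nu u+2e^{-i}$. Since $\nu\ge1$ and $1/y\le e^{-i}$, we obtain
\[
4n\ge\Delta_\eps(y)\ge\frac1\nu\log\frac{\nu+2e^{-i}}{\nu/y+2e^{-i}}-10\ge\frac{i-\log3}\nu-10\ge\frac i\nu-12 .
\]
Together with (\ref{early}) and $1\le g(\Delta_\eps(y))\le g(4n)$, this gives
\[
\frac{\sigma^\eps_y-\zeta-\Delta_\eps(y)}{g(\Delta_\eps(y))}\le\frac1x+12-k .
\]
By the Borel--Cantelli lemma, this happens a.s.\ for all large $k$. As $k\to\infty$, we have $y\to\infty$ and $\eps\le2ne^{-4n}\to0$, which proves the first assertion. The second one follows from the observation made after Theorem \ref{logth}.
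\end{proof}

\end{document}
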